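# Unrestricted False-Name Manipulation in Weighted Voting Games: Provable Intractability and an Approximation Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

A player in a weighted voting game may be able to raise her Shapley–Shubik index or her Banzhaf index by dividing her weight among false identities. Aziz, Bachrach, Elkind, and Paterson (2011) proved that it is NP-hard to decide whether she can. They left open whether the problem is in NP, and whether it has a pseudopolynomial algorithm when the number of identities is not limited.

In this paper, we settle both questions. For both indices the problem is NEXP-complete. Hence, with no complexity-theoretic assumption, it lies outside NP and requires exponential time. When weights are written in unary, so that the indices themselves are easy to compute, it is NP-complete.

Finally, we show that for the Shapley–Shubik index this hardness protects only against small gains. In every game, a split with a bounded number of distinct weights comes within an additive $\varepsilon$ of the optimum, and for fixed $\varepsilon$ such a split can be found in deterministic polynomial time. The running time cannot also be polynomial in $1/\varepsilon$ unless P = NP.

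## 1. Introduction

When a group decides by weighted voting, its gains are often shared according to a power index. These indices are not additive in the weights, so a participant who registers under several names may be paid more than one who registers once. Where names are free, nothing limits how many she uses.

Aziz et al. (2011) asked whether computational complexity can prevent this. They showed that detecting a beneficial split is NP-hard, but their analysis leaves three questions. First, they gave no upper bound, and suspected that the problem lies outside NP (their Remark 13). Second, their hard games have huge weights, for which even the honest payoffs are hard to compute. They asked whether small weights make manipulation easy (their Section 9). Third, their exact and approximate algorithms handle only a constant number of identities, so it was not known how well an unrestricted manipulator can do in polynomial time.

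We obtain the following answers.

- Deciding whether a beneficial split exists is NEXP-complete for both the Shapley–Shubik index and the normalized Banzhaf index. The barrier to manipulation is therefore unconditional. In some games, beneficial splits exist, but all of them use exponentially many distinct weights.

- With unary weights, both problems are NP-complete. Thus there are games in which payoffs are easy to compute and manipulation is hard.

- For the Shapley–Shubik index, the best payoff over all splits can be achieved to within any fixed additive error in polynomial time. There is no fully polynomial scheme unless P = NP.

The hardness results come from one construction. We turn a graph into a game whose beneficial splits correspond one-to-one to the proper 3-colorings of the graph. The game can be exponentially smaller than the graph, because the manipulator herself supplies the players that represent the vertices.

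### 1.1 Related Work

Complexity was proposed as a defense against strategic voting by Bartholdi, Tovey, and Trick (1989). For weight-splitting, the closest work after that of Aziz et al. (2011) is by Rey and Rothe (2014). They prove PP-hardness for the Shapley–Shubik index and the probabilistic Banzhaf index. They also give an $\mathrm{NP}^{\mathrm{PP}}$ upper bound when the number of identities is part of the input. That argument guesses all the new weights, so it applies to polynomially many identities. Kaczmarek and Rothe (2024) prove $\mathrm{NP}^{\mathrm{PP}}$-completeness for control by adding players. All these classes lie in PSPACE, and none is known to differ from P.

Gafni, Lavi, and Tennenholtz (2021) bound the ratio of power to weight under arbitrary splits. In a related model of staking pools, Kiayias, Koutsoupias, Markakis, and Tsamopoulos (2025) note that it is unclear how to approximate an optimal false-name strategy against the Shapley value.

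Our reductions use several classical devices: encoding equations by subset sums (Karp, 1972), identifying a pair by its sum and its sum of squares (Erdős & Turán, 1941), and Prouhet–Tarry–Escott sets. Our approximation scheme relies on the renewal theorem of Neyman (1982). It divides the players into a head and a regular tail, as in the critical-index method of Servedio (2007). Lemma 16 is in the spirit of a theorem of Berbee (1981) on randomly ordered intervals.

## 2. Preliminaries and Notation

### 2.1 Weighted Voting Games and Splits

A game $[q;w_1,\dots,w_n,W]$ has $n\ge1$ *honest* players and a *manipulator* of weight $W$. The weights and the quota $q$ are positive integers, and $q$ is at most the total weight. A coalition $U$ *wins* if its weight $w(U)$ is at least $q$. A player $i\notin U$ is *pivotal* for $U$ if $U$ loses and $U\cup\{i\}$ wins.

A *split* is a multiset $a=(a_1,\dots,a_k)$ of positive integers, called *parts*, with sum $W$. It replaces the manipulator by $k$ *identities* with these weights, and is *trivial* if $k=1$. Identities of weight zero would affect neither index. For $S\subseteq\{1,\dots,k\}$ we write $a(S)=\sum_{j\in S}a_j$, and we set $p_i=\sum_j a_j^i$.

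### 2.2 Power Indices

The *Shapley–Shubik index* $\varphi_i$ is the probability that $i$ is pivotal for her predecessors in a uniformly random order. In an $m$-player game, each coalition $U$ for which $i$ is pivotal contributes $\int_0^1t^{|U|}(1-t)^{m-1-|U|}dt$ to it (Owen, 1972). If $\eta_i$ is the number of these coalitions, the *Banzhaf index* is $\beta_i=\eta_i/\sum_j\eta_j$.

We write $\varphi(a)$ and $\beta(a)$ for the total index of the identities. A split is *beneficial* if its total strictly exceeds that of the trivial split.

Let $X_t=a(S)$, where $S$ contains each identity independently with probability $t$. For a function $f$ on $\{0,\dots,W\}$, put $P_f(t)=\mathbb E f(X_t)$. Then
$$P_f'(t)=\sum_j\sum_{S\not\ni j}t^{|S|}(1-t)^{k-1-|S|}\,[f(a(S)+a_j)-f(a(S))].\tag{1}$$
For $1\le y\le W$, let $c_s(y)$ be the number of coalitions of $s$ honest players with weight $q-y$. We call these numbers the *profile* of the game. With $F_s(x)=\sum_{1\le y\le x}c_s(y)$, equation (1) gives
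$$\varphi(a)=\sum_{s=0}^n\int_0^1t^s(1-t)^{n-s}P_{F_s}'(t)\,dt.\tag{2}$$
For $i,j\ge1$, direct integration gives
$$\int_0^1t^i(1-t)^j\,\frac{d}{dt}\big[t^s(1-t)^{k-s}\big]\,dt=\mathrm{Beta}(i+s,\,j+k-s)\,\frac{s(i+j)-ki}{i+j+k}.\tag{3}$$

Finally, $\eta_i$ is the number of winning coalitions that contain $i$ minus the number that do not. Hence, for every set $I$ of players,
$$\sum_{i\in I}\eta_i=\sum_{U\text{ wins}}\big(2|U\cap I|-|I|\big).\tag{4}$$

## 3. Weight-Splitting: Examples and Encodings

The number of identities matters even in very small games.

**Example 1.** In the game $[4;2,2,3]$ any two players win, so both indices give the manipulator $1/3$. The split $(2,1)$ only creates a dummy and changes nothing. The split $(1,1,1)$ has $\varphi=2/5$ and $\beta=3/7$.

We now describe splits that carry much more information. Let $\mathcal G$ be a graph on $\{1,\dots,N\}$, where $N\ge2$. We represent the three colors by the sets of *offsets*
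$$O_1=\{\pm1,\pm18\},\qquad O_2=\{\pm6,\pm17\},\qquad O_3=\{\pm10,\pm15\}.$$
Each set has sum $0$, sum of squares $650$, and sum of cubes $0$. Put $Q=100N^2$ and $B=Q^{10}$. The *code* of a vertex $v$ and an offset $e$ is
$$z(v,e)=B+e+veQ+vQ^2+v^2Q^3.$$
All codes lie strictly between $B$ and $B+Q^4$.

The balanced base-$Q$ digits of $z(v,e)+z(v',e')-2B$ are $e+e'$, $ve+v'e'$, $v+v'$, and $v^2+v'^2$. This gives the following *decoding property*: the sum of two codes determines their two vertices and $e+e'$, and if the vertices differ, it determines both codes.

A proper 3-coloring $\chi$ of $\mathcal G$ gives a *coloring split*, whose $4N$ parts are the codes $z(v,e)$ with $e\in O_{\chi(v)}$. Since $z(v,e)$ is affine in $e$, the power sums $p_1,p_2,p_3$ of this multiset are the same for every map $\chi$, proper or not. We denote them by $W,p_2^*,p_3^*$. The formulas for sums of powers compute them in time polynomial in $\log N$. Note that $W\ge4NB>10^{26}$.

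Two codes with different vertices are *compatible* unless the vertices are adjacent and the offsets have the same color. Two codes with the same vertex are compatible if their offsets are distinct and have the same color. An integer $x$ is *forbidden* if $0<x<5B/2$ and $x$ is neither a code nor a sum of two compatible codes. Put $M=W^3$ and
$$g(x)=\begin{cases}1&\text{if $x$ is a code,}\\-M&\text{if $x$ is forbidden,}\\0&\text{otherwise.}\end{cases}$$
In particular, $g(0)=g(W)=0$. By decoding, $g$ can be evaluated in time polynomial in $\log N$ with one adjacency query.

**Lemma 2.** *A split of $W$ is a coloring split if and only if all its parts are codes and no sum of two parts is forbidden.*

*Proof.* Coloring splits have these properties. Conversely, suppose that they hold. By decoding, two parts with the same vertex satisfy
$$e+e'\in\{0,\pm5,\pm11,\pm17,\pm19,\pm23,\pm25\}.$$
Thus two offsets of equal parity at one vertex sum to zero. Since $0$ is not an offset, each vertex has at most two parts of each parity.

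Fewer than $4N$ codes weigh at most $(4N-1)(B+Q^4)<W$. So every vertex has exactly four offsets $\pm x,\pm y$, with $x\in\{1,15,17\}$ and $y\in\{6,10,18\}$. Of the nine pairs $(x,y)$, only the three of equal color have both $x+y$ and $x-y$ in the list above. The split therefore defines a coloring, which is proper by decoding. □

The next two lemmas will be used for the Banzhaf index and the Shapley–Shubik index, respectively.

**Lemma 3.** *A split of $W$ into $k$ parts satisfies $\sum_S g(a(S))\ge k$ if and only if it is a coloring split.*

*Proof.* For a coloring split the sum equals $k$. For the converse, assume that the sum is at least $k$, and call a part *small* if it is at most $0.6B$.

Suppose that there are twelve small parts. Fix twelve of them, and group the sets $S$ into blocks of $2^{12}$ sets that agree outside these parts. We claim that if a block has a code among its weights, it also has a forbidden weight.

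Every integer within $0.6B$ of a code is either a code or forbidden. So if the claim fails, all weights in the block are codes. Any two of the twelve parts, say $\alpha$ and $\alpha'$, then yield quadruples of codes $x$, $x+\alpha$, $x+\alpha'$, $x+\alpha+\alpha'$. Each quadruple consists of two different pairs with equal sums, so by decoding its codes have the same vertex. Hence all codes in the block have the same vertex. But the block has at least 13 distinct weights, and a vertex has only 12 codes. This proves the claim. Since $M>2^{12}$, no block has a positive sum, a contradiction.

So there are at most eleven small parts. A set whose weight is a code has at most one part that is not small, so there are at most $2^{11}(k+1)<M$ such sets. Therefore no set has forbidden weight. In particular, there are no small parts, and the sum counts the parts that are codes. All parts are then codes, and Lemma 2 applies. □

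**Lemma 4.** *If a split of $W$ has $p_2=p_2^*$ and $p_3=p_3^*$, then all its parts lie in $[0.99B,1.01B]$, and $k\ge8$.*

*Proof.* The quantity $\sum_ja_j(a_j-B)^2$ depends only on $p_1,p_2,p_3$. Evaluating it on the codes that define $W,p_2^*,p_3^*$ shows that it is at most $WQ^8\le B^2/10^4$. As $a_j\ge1$, we get $|a_j-B|\le B/100$. Finally, $k\ge W/(1.01B)>7$. □

## 4. Games with a Prescribed Profile

We next show that the honest players can realize an arbitrary function, up to a linear term. Let $h:\{0,\dots,Y\}\to\mathbb Z$, and let $C\ge2\max|h|$ be a positive integer. A *base of rank $s$* for $(h,C)$ is a set of $n_0$ weighted players together with a quota $q$, such that for $1\le y\le Y$ exactly
$$c(y)=C+h(y)-h(y-1)$$
coalitions have weight $q-y$, and all of these have $s$ members.

For $0\le x\le Y$, let $J(x)$ be the sum of $2|T|-n_0$ over the base coalitions $T$ with $w(T)\ge q-x$. Since $J(y)-J(y-1)=(2s-n_0)c(y)$, there is a constant $J^*$ with
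$$J(x)=J^*+(2s-n_0)\big(C(x-Y/2)+h(x)\big).\tag{5}$$
We will need its exact value.

**Lemma 5.** *Given a table of $h$, one can construct in time polynomial in $C$ and $Y$ a base of rank 1 with $q=2Y+2$, weights at most $q$, $n_0=C(Y+2)$, and $J^*=n_0^2/2$.*

*Proof.* Set $h(-1)=h(Y+1)=0$. For $0\le y\le Y+1$, take $c(y)$ players of weight $q-y$. Any two players reach the quota. The coalitions of weight less than $q-x$ are the empty set and $C(Y+1-x)-h(x)$ singletons. The sum of $2|T|-n_0$ over all coalitions is zero, so
$$J(x)=n_0+(n_0-2)\big(C(Y+1-x)-h(x)\big).$$
Comparison with (5) gives $J^*=n_0+(n_0-2)n_0/2=n_0^2/2$. □

**Lemma 6.** *Suppose that $h$ is given by a Boolean circuit. For every $r$ exceeding a fixed polynomial in the circuit size, $\log C$, and $\log Y$, one can construct in time polynomial in $r$ a base of rank $r$ with $n_0=2r$ and $J^*=4^r-2^r$.*

*Proof.* Build a NAND circuit that accepts two binary numbers $(y,y')$ exactly when $1\le y\le Y$ and $0\le y'<c(y)$. Let $y$ have $b$ bits, where $2^b>Y$.

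Introduce a 0/1 variable for every input and every gate. For a gate with inputs $\xi,\xi'$ and output $\xi''$, add a new 0/1 variable $\zeta$ and the equation $\xi+\xi'+2\xi''-\zeta-2=0$. This equation forces the correct output and determines $\zeta$. Require the output of the circuit to be 1, and pad with variables required to be 0 until there are $r$ variables $\xi_1,\dots,\xi_r$.

Write the equations as $L_i(\xi)=0$ for $i\ge1$. Each $L_i$ is affine and $|L_i|\le3$. Define
$$\lambda(\xi)=y(\xi)+2^b\sum_i8^iL_i(\xi)=\lambda_0+\sum_{i=1}^r\lambda_i\xi_i.$$
If some equation fails, then $\lambda(\xi)\notin[1,Y]$. Hence, for $1\le y\le Y$, exactly $c(y)$ assignments have $\lambda(\xi)=y$.

Let $\Theta=Y+\sum_{i=0}^r|\lambda_i|$. For $1\le i\le r$, create a pair of players with weights $2^i\Theta-\lambda_i$ and $2^i\Theta$, standing for $\xi_i=1$ and $\xi_i=0$. Set $q=\lambda_0+\Theta\sum_{i=1}^r2^i$. A coalition with one player from each pair has $r$ members and weight $q-\lambda(\xi)$.

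For any other coalition, let $i$ be the last pair from which it takes both players or neither. Its weight exceeds $q+Y$ in the first case and is less than $q-Y$ in the second. So we have a base of rank $r$. Only coalitions in the first case contribute to $J(x)$. For each $i$ there are $2^{r-i}4^{i-1}$ of them, and their average value of $2|T|-2r$ is 2. Thus $J(x)=\sum_i2\cdot2^{r-i}4^{i-1}=4^r-2^r$. □

## 5. Complexity of Unrestricted Splitting

We study the two problems defined by Aziz et al. (2011).

**Name**: Beneficial-SS-Split (respectively, Beneficial-BI-Split)
**Instance**: A weighted voting game with a designated manipulator.
**Question**: Does she have a split, with any number of parts, that is beneficial for the Shapley–Shubik index (respectively, the Banzhaf index)?

We reduce from 3-Coloring, which is NP-complete, and from the following problem, which is NEXP-complete (Papadimitriou & Yannakakis, 1986).

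**Name**: Succinct-3-Coloring
**Instance**: A circuit of size $\ell\ge\log_2N$ that decides adjacency in a graph on $\{1,\dots,N\}$.
**Question**: Does the graph have a proper 3-coloring?

When we apply Lemma 6, both $h$ and $C$ will depend on $r$. However, the circuit size, $\log C$, and $\log Y$ will be polynomial in $\ell+\log r$. We can therefore take $r$ to be a sufficiently large polynomial in $\ell$.

**Theorem 7.** *For every graph $\mathcal G$ there is a game whose beneficial splits for the Banzhaf index are exactly the coloring splits of $\mathcal G$. Such a game can be constructed*

*(i) with binary weights, in time polynomial in the size of a circuit for $\mathcal G$;*

*(ii) with unary weights, in time polynomial in $N$.*

*Proof.* The manipulator has weight $W$. Let $V=W+1$. The honest players are a base and a set $E$ of extra players. The set $E$ consists of one *switch* of weight $V$ and some *amplifiers*, whose weights are multiples of $2V$. Put $Y=W+w(E)$.

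Every integer in $[0,Y]$ has a unique form $2Vi+Vj+x$ with $j\in\{0,1\}$ and $0\le x\le W$. For integers $m_0,m_1,\dots$ to be chosen below, define
$$h(2Vi+Vj+x)=(-1)^jm_i\big(g(x)+\mathbf 1[x=0]\big)+W\,\mathbf 1[i=j=0]\big(\mathbf 1[x=0]-\mathbf 1[x=W]\big).$$
We use a base for $(h,C)$, with its quota. Let $\mu$ be the sum of $m_{w(R)/(2V)}$ over all sets $R$ of amplifiers. We will arrange that
$$\mu=2J^*/C+w(E).\tag{6}$$

Fix a split. Choose a set $S$ of identities and a set $R\subseteq E$ independently and uniformly, and put $\xi=a(S)+w(R)$. The number of base coalitions that win together with $S\cup R$ is $C\xi+h(\xi)$ plus a constant. Applying (4) to the identities and to the honest players, we get $\beta(a)=A/(A+D)$, where
$$A=\mathbb E\big[(2|S|-k)(C\xi+h(\xi))\big],\qquad D=\mathbb E\big[J(\xi)+(2|R|-|E|)(C\xi+h(\xi))\big].$$

In $A$, the linear term contributes $CW/2$. The first summand of $h$ cancels when we toggle the switch. The second is nonzero only if $R$ is empty and $S$ is empty or full. Hence
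$$A=W\big(C/2-2^{1-|E|-k}\,k\big).$$

In $D$, we have $\mathbb E\xi=Y/2$ and $\mathbb Eh(\xi)=0$, so $\mathbb EJ(\xi)=J^*$ by (5). The linear term contributes $Cw(E)/2$, and the second summand of $h$ contributes zero. Adding the switch raises $2|R|$ by 2 and reverses the sign of the first summand. Using (6), we obtain
$$D=\mu\Big(C/2-2^{1-|E|-k}\Big(1+\sum_Sg(a(S))\Big)\Big).$$

For the trivial split, $A/W=D/\mu>0$. A split is therefore beneficial exactly when $A/W>D/\mu$, that is, when $1+\sum_Sg(a(S))>k$. By Lemma 3, these are the coloring splits. It remains to achieve (6) with $C\ge2\max|h|$.

For (i), use Lemma 6. Let $C=2^\gamma$ be the least power of two that is at least $r^2W^5$. For large $r$ we have $\gamma\le r$. Take $r+1-\gamma$ amplifiers of weight $2V$ and $r$ amplifiers of weight $2V(r+1)$. Set $m_0=w(E)$, $m_i=0$ for $1\le i\le r$, and $m_i=1$ for $i>r$. Then
$$\mu=w(E)+2^{r+1-\gamma}(2^r-1),$$
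which is (6). Also, $w(E)\le7r^2V$, so $|h|\le W+7r^2VM\le C/2$.

For (ii), use Lemma 5. Take $d=\lceil6\log_2W\rceil$ amplifiers of weight $2V$, and let $C=4^d$. Then $Y+2\le3dW$, and the right-hand side of (6) is the integer $C(Y+2)^2+w(E)$. Write it as $m'(2^d-1)+m_0$ with $0\le m_0<2^d$, and set $m_i=m'$ for $i\ge1$. Then (6) holds, and $|h|\le12\cdot2^dd^2W^5\le C/2$. All these numbers are polynomial in $N$. □

The Shapley–Shubik index has no denominator to exploit. With binary weights, we will instead force the power sums of the split to take prescribed values.

**Theorem 8.** *Theorem 7 also holds for the Shapley–Shubik index. Moreover, in (ii) every beneficial split gains at least $n^{-3}$.*

*Proof.* Let $V=W+1$. Given integer functions $f_0,\dots,f_d$ on $\{0,\dots,W\}$, put $Y=W+dV$ and $h(jV+x)=f_j(x)$. Let the honest players be a base of rank $s$ for $(h,C)$ and $d$ players of weight $V$. The profile is $c_{s+j}(y)=\binom dj\big(C+f_j(y)-f_j(y-1)\big)$. As $\mathbb EX_t=tW$ for every split, (2) gives
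$$\varphi(a)=\text{const}+\sum_{j=0}^d\binom dj\int_0^1t^{s+j}(1-t)^{n-s-j}P_{f_j}'(t)\,dt,\tag{7}$$
where the constant does not depend on $a$.

*Part (i).* Use Lemma 6 and $d=5$, so that $s=r$ and $n=2r+5$. Let $\langle\cdot\rangle$ denote the average over $t\in[0,1]$ with density proportional to $t^r(1-t)^r$. Call a function of the split *available* if it has the form $\sum_f\langle R_fP_f'\rangle$, where $f$ ranges over $x,x^2,\dots,x^6,\mathbf 1[x>0],g$, and each $R_f$ is a rational polynomial of degree at most 5.

The polynomials $\binom5jt^j(1-t)^{5-j}$ form a basis for the polynomials of degree at most 5. Given an available function $\Psi$, expand each $R_f$ in this basis and clear denominators. This yields $f_0,\dots,f_5$ for which (7) is a constant plus a positive multiple of $\Psi$. It therefore suffices to find an available $\Psi$ that vanishes on the trivial split and is positive exactly on the coloring splits.

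All coefficients below arise from $r,N,W,p_2^*,p_3^*$ by a bounded number of arithmetic operations. They have $O(\log(rW))$ bits, as does a suitable $C$, so Lemma 6 applies.

We first make certain power sums available. The form $\langle RP\rangle$ is positive definite on polynomials of degree at most 5, so it represents every linear functional on them. For $1\le i\le6$, the polynomial $\mathbb EX_t^i$ has degree at most 6 and vanishes at $0$. Hence all its coefficients are available, and $i=1$ gives the constants. Consequently all coefficients of $\mu_i(t)=\mathbb E(X_t-tW)^i$ are available.

Put $u=t(1-t)$. The cumulants of $X_t$ of orders 2, 3, 4, and 6 are $up_2$, $u(1-2t)p_3$, $u(1-6u)p_4$, and $u(1-30u+120u^2)p_6$. Therefore
$$\mu_2=up_2,\qquad \mu_3=u(1-2t)p_3,\qquad \mu_4=up_4+u^2(3p_2^2-6p_4),$$
$$\mu_6=up_6+u^2(15p_2p_4+10p_3^2-30p_6)+u^3(15p_2^3-90p_2p_4-40p_3^2+120p_6).$$
The first line makes $p_2$, $p_3$, and $p_2^2$ available. Combining the three coefficients of $\mu_6$ with factors $60,6,1$ gives $20p_3^2+15p_2^3$. It follows that
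$$\Phi(a)=4(p_3-p_3^*)^2+3p_2(p_2-p_2^*)^2$$
is available. This function takes nonnegative integer values, and vanishes exactly under the hypothesis of Lemma 4. Let $\Phi_0$ be its value on the trivial split.

Next, we compensate the trivial split. For $f=\mathbf 1[x>0]$ we have $P_f'=k(1-t)^{k-1}$. Thus, for $0\le i\le3$,
$$\langle t^iP_f'\rangle=\omega(k)\prod_{l=1}^i(r+l)\prod_{l=i+1}^3(2r+k+l),\qquad\text{where}\quad\omega(k)=\frac{k\langle(1-t)^{k-1}\rangle}{\prod_{l=1}^3(2r+k+l)}>0.$$
The factors multiplying $\omega(k)$ have degrees $3,2,1,0$ in $k$. So $\omega(k)$ times any rational cubic in $k$ is available, and in particular so is
$$\psi(k)=\Phi_0\,\frac{\omega(k)}{\omega(1)}\cdot\frac{(2-k)(k-4N)^2}{(4N-1)^2}.$$
We have $\psi(1)=\Phi_0$, $\psi(4N)=0$, and $\psi(k)\le0$ for $k\ge2$. Now set
$$\Psi(a)=W^5\big(\psi(k)-\Phi(a)\big)-\langle P_g'\rangle.$$

The trivial split has $\Psi=0$. By (1), $|P_g'|\le k(M+1)<W^5$, so every nontrivial split with $\Phi\ge1$ has $\Psi<0$.

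Suppose that $\Phi=0$. By Lemma 4, $g$ vanishes on all sums of three or more parts, so
$$-\langle P_g'\rangle=\theta_1\sum_jg(a_j)+\theta_2\sum_{i<j}g(a_i+a_j).$$
By (3) and $k\ge8$, the coefficients $\theta_1,\theta_2$ are positive, and
$$\frac{\theta_1}{\theta_2}=\frac{(k-2)(r+k-2)}{(k-4)(r+1)}\in[1,2k].$$
A coloring split has $\Psi=4N\theta_1>0$. Any other split with $\Phi=0$ has a forbidden part or a forbidden pair sum, by Lemmas 2 and 4. No pair sum is a code, so $\Psi\le k\theta_1-M\theta_2<0$.

*Part (ii).* Use Lemma 5 with $d=1$ and $C=W^5$, so that $n\ge W^5$. Let $f_0=\min(g,0)$. Let $f_1$ equal $1$ on codes, $0$ at $0$ and $W$, and $-W$ elsewhere. By (7) and (3), the gain of a split over the trivial split is
$$\sum_{S\ne\emptyset}\Big[\gamma_0(|S|)f_0(a(S))+\gamma_1(|S|)f_1(a(S))\Big],$$
where
$$\gamma_j(s)=\mathrm{Beta}(s+j+1,\,n+k-s-j-1)\,\frac{sn-(j+1)k}{n+k}>0.$$

Put $\gamma=\gamma_1(1)$. The formula shows that $\gamma\ge n^{-3}$, that $\gamma_0(1),\gamma_0(2)\ge\gamma$, and that $\gamma_1(s+1)\le(4W/n)\gamma_1(s)$ for $1\le s<k$. The $f_1$-terms with $|S|\ge2$ therefore have total absolute value at most
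$$\gamma W\sum_{s\ge2}W^s(4W/n)^{s-1}\le\gamma/2.$$

The $f_0$-terms are never positive. If a nontrivial split has a part that is not a code, its gain is at most $\gamma(k-1-W+\frac12)<0$. If all parts are codes and a pair sum is forbidden, the gain is at most $\gamma(k+\frac12-M)<0$. By Lemma 2, only the coloring splits remain. For them the $f_0$-terms vanish, and the gain is at least $\gamma(k-\frac12)\ge n^{-3}$. □

**Theorem 9.** Beneficial-SS-Split *and* Beneficial-BI-Split *are NEXP-complete. With unary weights, they are NP-complete.*

*Proof.* Hardness follows from Theorems 7 and 8. For membership, guess a split, which has at most $W$ parts. Then compute the indices exactly by dynamic programming over coalition sizes and weights (Matsui & Matsui, 2000). This takes time polynomial in the total weight. □

**Corollary 10.** *Neither problem is in NP. For some $\delta>0$, neither can be solved in deterministic time $O(2^{\ell^\delta})$ on inputs of length $\ell$.*

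*Proof.* Combine Theorem 9 with the nondeterministic and deterministic time hierarchy theorems. □

**Remark 11.** Apply part (i) of either construction to the edgeless graph on $2^m$ vertices. The game has size polynomial in $m$ and admits beneficial splits, but each of them uses $2^{m+2}$ distinct weights. Listing weights with multiplicities therefore does not give short certificates.

## 6. Computing Near-Optimal Splits

We now show that the behavior in Remark 11 disappears if the manipulator tolerates a small loss. This section concerns the Shapley–Shubik index and does not use the notation of Sections 3–5. Let $\mathrm{OPT}=\max_a\varphi(a)$.

**Theorem 12.** *For every $\varepsilon>0$ there is an $L$ such that every game has a split with payoff at least $\mathrm{OPT}-\varepsilon$ that uses at most $L$ distinct weights and has at most $Ln$ parts greater than 1.*

**Theorem 13.** *For every fixed $\varepsilon>0$, a split with payoff at least $\mathrm{OPT}-\varepsilon$, written as a list of weights with multiplicities, can be found in deterministic polynomial time for binary weights. Unless P = NP, the time cannot also be polynomial in $1/\varepsilon$, even for unary weights.*

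We use the following form of the theorem of Neyman (1982). *For every $\varepsilon>0$ there is a $\kappa\ge1$ with the following property. If all weights of a game are at most $x$, their sum is $R$, and the quota lies in $[\kappa x,R-\kappa x]$, then $\sum_i|\varphi_i-w_i/R|\le\varepsilon$.*

### 6.1 Few Distinct Weights Suffice

Fix $\varepsilon<1/4$. It suffices to prove Theorem 12 with loss $O(\varepsilon)$. The notation $O_\varepsilon$ hides a factor that depends only on $\varepsilon$.

Consider the game after an optimal split. Sort all its players, honest or not, so that their weights are $b_1\ge b_2\ge\cdots$. For an index $h$, the first $h$ players form the *head* and the others form the *tail*, whose weight is $R_h$.

Let the players arrive at independent exponential times of rate 1, so that their order is uniformly random. Let $Z(t)$ be the weight present at time $t$, and call $q-Z(t)$ the *gap*. The pivotal player arrives at the first time $\tau$ with $Z(\tau)\ge q$.

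Replacing $q$ by the total weight minus $q$ plus 1 preserves all Shapley–Shubik indices under every split, as we see by reversing orders. It also exchanges the probabilities that a uniformly random coalition wins and loses. So we may assume that the median $p$ of $\tau$ is at most $\ln2$.

The set present at time $t+t'$ is distributed as the union of independent copies of the sets present at times $t$ and $t'$. Hence $\Pr[\tau>t+t']\le\Pr[\tau>t]\Pr[\tau>t']$. With $T=2p\lceil\log_2(1/\varepsilon)\rceil$, we get
$$\Pr[\tau>T/2]\le\varepsilon,\qquad p\le T=O_\varepsilon(p),\qquad e^T=O_\varepsilon(1).$$

**Lemma 14.** *In any game, let $x>0$ and $v=\sum_i\min(b_i,x)$, and let $I$ be an interval of length $\Delta$. The expected time that $Z$ spends in $I$ up to time $T$ is $O_\varepsilon((\Delta+x)/v)$. The same bound holds for the probability that a given player arrives by time $T$ with $Z\in I$ just before, or just after, her arrival.*

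*Proof.* The truncated weights $\min(b_i,x)$ of the players who arrive while $Z\in I$ sum to at most $\Delta+x$. Let $v(t)$ be the truncated weight still absent at time $t$. Absent players arrive at rate 1, so
$$\mathbb E\int_0^T\mathbf 1[Z(t)\in I]\,v(t)\,dt\le\Delta+x.$$
The variable $v(T)$ has mean $e^{-T}v$ and variance at most $xv$. By Chebyshev's inequality, $v(t)\ge e^{-T}v/2$ for all $t\le T$, except with probability $O_\varepsilon(x/v)$. This proves the first claim.

The probability that a given player arrives by time $T$ while $Z\in I$ is at most the expected time spent in $I$. For the last claim, shift $I$ by her weight. □

Call an index $h$ *regular* if $h\ge1/p$ and $R_h\ge\Gamma hb_{h+1}>0$. The constant $\Gamma=\Gamma(\varepsilon)$ is fixed by the next lemma.

**Lemma 15.** *Let $\Gamma$ be large enough, let $h$ be regular, and let the manipulator own a fraction $\alpha$ of the tail's weight. Then her tail identities have total index $\alpha\sum_{i>h}\varphi_i\pm O(\varepsilon)$. The same holds after her tail identities are split further, provided that $\Pr[\tau>T]\le2\varepsilon$ in the new game.*

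*Proof.* Put $x=b_{h+1}$ and $R=R_h$. In the original game, the tail weight present at time $p$ has mean at least $pR/2\ge\Gamma x/2$, and variance at most $x$ times its mean. For large $\Gamma$, it exceeds $2\kappa x$ with probability greater than $1/2$. As $p$ is the median of $\tau$, it follows that $q>2\kappa x$.

The rest of the proof applies to either game. Let $I=[q-2\kappa x,q)$, and consider three bad events:

(a) $\tau>T$;

(b) a head player arrives by time $T$ with $Z\in I$ just before or just after her arrival;

(c) for the tail, or for the manipulator's part of it, $e^t$ times the absent weight differs from its initial value by more than $\varepsilon R$ at some time $t\le T$.

By Lemma 14, event (b) has probability $O_\varepsilon(hx/R)=O_\varepsilon(1/\Gamma)$. The two processes in (c) are martingales with variance at most $e^TxR$. By Doob's inequality, (c) also has probability $O_\varepsilon(1/\Gamma)$. For large $\Gamma$, the bad events have total probability $O(\varepsilon)$.

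Let $\sigma$ be the first time at which the gap is at most $2\kappa x$. Let $\mathcal E$ be the event that $\sigma\le T$, the gap at time $\sigma$ is at least $\kappa x$, and (c) has not occurred by then. On $\mathcal E$, the absent tail players weigh at least $(1-\varepsilon)e^{-T}R\ge3\kappa x$, and the manipulator owns a fraction $\alpha\pm3\varepsilon$ of this weight. Given the history up to $\sigma$, these players arrive in uniformly random order. By Neyman's theorem, the one at whom their cumulative weight closes the gap belongs to the manipulator with probability $\alpha\pm4\varepsilon$.

Suppose that no bad event occurs. If the pivotal player is in the tail, then $Z$ visits $I$. It enters $I$ by a step of size at most $x$, so $\mathcal E$ holds. Conversely, if $\mathcal E$ holds, no head player arrives in $(\sigma,\tau]$, so the pivotal player is the tail player just described. The lemma follows. □

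**Lemma 16.** *There is an index $h=O_\varepsilon(1/p)$ such that either $h$ is regular or $\sum_{i>h}\varphi_i\le4\varepsilon$.*

*Proof.* Choose $c=c(\varepsilon)>0$ with $e^{-T}\ge2c$. By the Chernoff bound, there is an $N_0=N_0(\varepsilon)\ge1$ such that the following holds at time $T$, and hence at all earlier times, with probability at least $1-\varepsilon$:

$(*)$ for every player $i\ge N_0$, at least $ci$ of the first $i$ players are absent.

Let $m$ and $A>1+2\Gamma$ be large integers depending on $\varepsilon$. Put $i_l=A^{l-1}\lceil N_0/p\rceil$ for $1\le l\le m+1$. We are done if there are at most $i_{m+1}$ players, or if some index in $[i_1,i_{m+1}]$ is regular. So assume that $R_i<\Gamma ib_{i+1}$ throughout this range. We show that $h=i_{m+1}$ works.

Put $x_l=b_{i_l}$. At most $i_l+2R_{i_l}/x_l\le(1+2\Gamma)i_l$ players have weight at least $x_l/2$. Hence $x_{l+1}<x_l/2$. Also, $q>x_1$, since otherwise $\Pr[\tau>p]\le e^{-pi_1}<1/2$.

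For $l\le m$, let $\mathcal E_l$ be the event that the gap enters $(x_{l+1},x_l]$ at a time when $(*)$ holds. Condition on the history up to that time. Let $d$ be the gap, and let $i$ be the number of players of weight at least $d$. Then $i_l\le i<i_{l+1}$, so $R_i<\Gamma id$.

Consider the next $1/(4\Gamma i)$ units of time. By Markov's inequality, the players lighter than $d$ add less than $d/2$ with probability at least $1/2$. Independently, one of the first $i$ players arrives with probability at least $1-e^{-c/(4\Gamma)}$. So, with probability at least some $c'=c'(\varepsilon)>0$, the gap just before $\tau$ lies in $(x_{l+1}/2,x_l]$. No number lies in more than two of these intervals. Hence $c'\sum_l\Pr[\mathcal E_l]\le2$, and for large $m$ some $l$ has $\Pr[\mathcal E_l]\le\varepsilon$.

Fix this $l$. If the pivotal player is in the tail, the gap visits $(0,x_{l+1}]$. Outside events of total probability $3\varepsilon$, it does so by time $T$ without visiting $(x_{l+1},x_l]$. It is then brought there by a player of weight greater than $x_l/2$. Apply Lemma 14 with $x=x_{l+1}$, so that $v\ge i_{l+1}x_{l+1}$. Each such player does this with probability $O_\varepsilon(1/i_{l+1})$. The total is $O_\varepsilon((1+2\Gamma)/A)$, which is at most $\varepsilon$ for large $A$. □

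**Lemma 17.** *There is a split with payoff at least $\mathrm{OPT}-O(\varepsilon)$ that has $O_\varepsilon(1/T)$ parts greater than 1, and whose pivotal player arrives by time $T$ with probability at least $1-2\varepsilon$.*

*Proof.* Take $h$ from Lemma 16. For a small $\delta=\delta(\varepsilon)>0$, let $h'=\lceil1/(\delta^3T)\rceil\ge h$. If there are at most $h'$ players, the optimal split will do. Otherwise, break every identity outside the first $h'$ players into identities of weight 1. Give these fresh arrival times, and keep the times of all other players. Primes on $Z$, $\tau$, and $\varphi$ refer to the new game.

Let $x=b_{h'}$ and $v=\sum_i\min(b_i,x)$, so that $x/v\le1/h'\le\delta^3T$. Put $\Delta=\delta Tv$. For each $t\le T$, the difference $Z(t)-Z'(t)$ has mean zero and variance at most $2Txv$. Therefore
$$\Pr\big[|Z(t)-Z'(t)|>\Delta\big]\le2\delta.$$
This difference is independent of the arrival times of the head. For intervals of length at most $2\Delta$, the bound in Lemma 14 is $O_\varepsilon(\delta T)$.

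Suppose that a player $i\le h$ arrives by time $T$ and is pivotal in just one of the two games. Just before her arrival, either $|Z-Z'|>\Delta$, or $Z$ is within $\Delta$ of $q$ or of $q-b_i$. This has probability $O_\varepsilon(\delta T)$, and the sum over the head is $O_\varepsilon(\delta)$.

If $\tau\le T/2$ and $Z(T)<q+\Delta$, then $Z$ spends time at least $T/2$ in $[q,q+\Delta]$. By Markov's inequality, this has probability $O_\varepsilon(\delta)$. Hence $\Pr[\tau'>T]\le\varepsilon+O_\varepsilon(\delta)$.

For small $\delta$ we obtain $\Pr[\tau'>T]\le2\varepsilon$ and $\sum_{i\le h}|\varphi_i-\varphi_i'|\le4\varepsilon$. So the manipulator loses $O(\varepsilon)$ in the head, and the total index of the tail changes by $O(\varepsilon)$. If that total was at most $4\varepsilon$, we are done. Otherwise $h$ is regular, and Lemma 15 applies to both games with the same $\alpha$. □

*Proof of Theorem 12.* Suppose first that $nT\le\varepsilon$. With probability at least $1-2\varepsilon\ge1/2$, the identities alone reach the quota by time $T$. Markov's inequality gives $WT\ge q/2$, so $W\ge qn/(2\varepsilon)$. Take $k=\lfloor n/(2\varepsilon)\rfloor$ parts, all but one equal to $q$ and the last at least $q$. An identity is pivotal whenever it arrives first, so the payoff is at least $k/(k+n)\ge1-4\varepsilon$.

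Now let $nT>\varepsilon$, and take the split from Lemma 17. It has $k'\le\Lambda/T=O_\varepsilon(n)$ parts greater than 1, where $\Lambda$ depends only on $\varepsilon$. Let $D=\lceil(\Lambda^2+2\Lambda)/\varepsilon\rceil$. If $k'\le D^2$, we are done.

Otherwise, sort these parts in decreasing order and cut them into $D$ consecutive groups of size $s=\lfloor k'/D\rfloor$, with the first group enlarged to absorb the remainder. The first group then has fewer than $2s$ members. In every other group, choose a uniformly random representative and give its weight to all members of the group. Each of these groups now weighs at most as much as its predecessor did before. We can therefore replace the first group by one part that restores the sum $W$. The new split has at most $D+1$ distinct weights and at most $k'$ parts greater than 1.

To compare payoffs, keep all arrival times, give the new part a fresh time, and let each representative be the first member of its group to arrive. This is a valid coupling, because the first member is uniformly distributed and independent of the group's unordered arrival times. The two games agree up to time $T$ unless some group has two arrivals, or a member of the first group arrives, or the new part arrives. These events have total probability at most
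$$D(sT)^2+2sT\le(\Lambda^2+2\Lambda)/D\le\varepsilon.$$
The expected payoff thus drops by at most $3\varepsilon$, and some choice of representatives attains this bound. □

### 6.2 The Approximation Scheme

With binary weights, there are still exponentially many splits of the form given by Theorem 12. We will group them into polynomially many classes on which the payoff is nearly constant.

*Proof of Theorem 13.* Again, an error of $O(\varepsilon)$ suffices. Let the identities now arrive at independent uniform times in $[0,1]$. For $1\le y\le W$, let $\tau(y)$ be the time at which their weight reaches $y$. Let $Y_s$ be $q$ minus the weight of a uniformly random set of $s$ honest players, and let $H_s(t)=\binom nst^s(1-t)^{n-s}$. Since $\Pr[\tau(y)\le t]=\Pr[X_t\ge y]$, equation (2) becomes
$$\varphi(a)=\sum_{s=0}^n\mathbb E\,H_s(\tau(Y_s)),\tag{8}$$
where values $Y_s\notin[1,W]$ contribute zero. Each $H_s$ is unimodal, is $n$-Lipschitz, and takes values in $[0,1]$. Put $J=\lceil(n+1)^2/\varepsilon\rceil$.

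We first replace each $Y_s$ by a variable with at most $J$ values, using a rounded dynamic program of the kind familiar from approximate knapsack counting. A uniform $s$-subset of $\{1,\dots,i\}$ contains $i$ with probability $s/i$. Its weight distribution is therefore a mixture of two distributions for $\{1,\dots,i-1\}$, one shifted by $w_i$. After each step, keep only $J$ equally spaced quantiles, each with mass $1/J$. The final distribution functions have error at most $n/J$.

As $\tau(y)$ is monotone in $y$, the function $y\mapsto H_s(\tau(y))$, extended by zero, has total variation at most 2. So this replacement changes (8) by at most $2n(n+1)/J\le2\varepsilon$, for all splits at once.

A *candidate* is a split with $m_i$ parts of weight $z_i\ge1$ for $1\le i\le L$, and $u$ further parts of weight 1. We require $0\le m_i\le\max(Ln,J^2)$, and either $u=0$ or $u\ge J^2$. By Theorem 12, some candidate has payoff at least $\mathrm{OPT}-\varepsilon$.

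For a candidate, replace the weight that the $u$ further parts contribute by time $t$ with its mean $tu$. Let $\tilde\tau(y)$ be the first multiple of $1/J$ at which the resulting total reaches $y$. Then $|\tau(y)-\tilde\tau(y)|\le1/J+\rho$, where $\rho$ is the largest deviation between the empirical distribution function of these $u$ arrival times and the uniform one. We take $\rho=0$ if $u=0$. Otherwise, the inequality $\Pr[\rho>\lambda]\le2e^{-2u\lambda^2}$ (Massart, 1990) gives $\mathbb E\rho\le2/J$. Replacing $\tau$ by $\tilde\tau$ thus changes (8) by at most $3\varepsilon$.

We now have an estimate $\tilde\varphi$ that is within $5\varepsilon$ of the payoff of every candidate. For fixed multiplicities $m_i$, it is determined by which of the inequalities
$$\sum_{i=1}^Lk_iz_i+\frac jJ\,u\ge y$$
hold. Here $0\le k_i\le m_i$, $0\le j\le J$, and $y$ ranges over the retained values of the $Y_s$. Given this information, $\tilde\varphi$ can be computed in polynomial time by summing products of binomial probabilities.

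There are polynomially many choices of the multiplicities and of the case for $u$. For each choice we have polynomially many linear inequalities in the $L+1$ unknowns $z_1,\dots,z_L,u$, so only polynomially many truth patterns occur. We add the inequalities one at a time and keep the patterns that some candidate realizes. Each test is an integer program in fixed dimension, including the constraint $\sum_im_iz_i+u=W$. It can be solved, and a solution found, in polynomial time (Lenstra, 1983). We output a candidate with the largest estimate. Its payoff is at least $\mathrm{OPT}-11\varepsilon$.

For the last claim, run a fully polynomial scheme with $\varepsilon=n^{-3}/2$ on the game of Theorem 8(ii). Its output is a coloring split if and only if the graph is 3-colorable. □

## 7. Conclusions

We have determined the complexity of beneficial weight-splitting when the number of identities is not limited. Table 1 summarizes the results.

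| | Banzhaf index | Shapley–Shubik index |
|---|---|---|
| Beneficial split, binary weights | NEXP-complete | NEXP-complete |
| Beneficial split, unary weights | NP-complete | NP-complete |
| Best split, additive error $n^{-3}/2$ | open | NP-hard |
| Best split, fixed additive error | open | polynomial time |

Table 1: Complexity of splitting into any number of identities

For the Shapley–Shubik index, the protection that complexity offers depends on the size of the gain. Detecting an arbitrarily small gain is provably intractable, and finding an inverse-polynomial gain is NP-hard. A gain of a fixed fraction of the total power can be found in polynomial time.

Several questions remain. Our bound on $L$ is very large, so the approximation scheme is not practical, and it would be useful to know how many distinct weights are really needed. We have no approximation scheme for the Banzhaf index. The proof of Theorem 7 uses normalization, and does not cover the probabilistic Banzhaf index. Finally, if fractional weights are allowed, the number of identities has no a priori bound, and we do not know whether the existence of a beneficial split for the Shapley–Shubik index is decidable.
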